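\documentclass[12pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dic}{\vec{\chi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the growth of the dichromatic number of surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aboulker, Havet, Knauer and Rambaud proved that the largest dichromatic number of an oriented graph embeddable on a surface of Euler characteristic $c\leq -2$ is within a constant factor of $\frac{\sqrt{-c}}{\log(-c)}$.
We give a short proof of this theorem, with explicit constants, which assumes only Euler's Formula and the classification of surfaces.
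Its main step is a direct induction showing that $k!\leq e^{2\sqrt{n+m}}$ for every oriented graph with $n$ vertices, $m$ arcs and dichromatic number $k$.
\end{abstract}

\section{Introduction}

Throughout, surfaces are closed and connected, and graphs are finite and simple. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

We take two textbook facts about surfaces for granted (see~\cite{MT01}).
The first is the Classification Theorem: up to homeomorphism, every surface is a sphere with $h\geq 0$ handles and $r\in\{0,1,2\}$ cross-caps. Its {\bf Euler characteristic} is then $2-2h-r$.
The second is the usual consequence of Euler's Formula.

\begin{theorem}\label{thm:euler}
If a graph with $n\geq 3$ vertices and $m$ edges is embeddable on a surface of Euler characteristic $c$, then $m\leq 3n-3c$.
\end{theorem}

From this, Heawood~\cite{He1890} deduced that $O(\sqrt{-c})$ colours suffice to colour such a graph when $c<0$. The embeddings of complete graphs found by Ringel and Youngs~\cite{RY68} show that his bound is then attained.

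\medskip

An {\bf oriented graph} is a graph in which each edge has been given one direction. A set of vertices is {\bf acyclic} if it contains no directed cycle.
Following Neumann-Lara~\cite{NL82}, a {\bf $k$-dicolouring} is a colouring of the vertices with $k$ colours in which every colour class is acyclic, and the {\bf dichromatic number} $\dic(D)$ of an oriented graph $D$ is the least $k$ for which $D$ has one.
For a surface $\Sigma$, let $\dic(\Sigma)$ be the maximum of $\dic(D)$ over the oriented graphs $D$ embeddable on $\Sigma$.
Aboulker, Havet, Knauer and Rambaud showed that this number is smaller than Heawood's bound by a logarithmic factor.

\begin{theorem}[Aboulker et al.~{\cite[Theorem~3.1]{AHKR}}]\label{thm:main}
There are positive constants $a_1$ and $a_2$ for which every surface $\Sigma$ of Euler characteristic $c\leq -2$ satisfies
\[
a_1\frac{\sqrt{-c}}{\log(-c)} \leq \dic(\Sigma) \leq a_2\frac{\sqrt{-c}}{\log(-c)}.
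\]
\end{theorem}

The proof in~\cite{AHKR} is a deduction from four earlier results.
For the lower bound, a tournament of Erd\H{o}s and Moser~\cite{EM64} is embedded by means of the Ringel--Youngs Theorem.
The upper bound, which the authors credit to Steiner, first reduces the problem to oriented graphs with $O(-c)$ arcs, using Euler's Formula and a theorem of Kostochka and Stiebitz~\cite{KS20}. The logarithmic factor, which is the real difficulty, is then supplied by the following result.

\begin{theorem}[Erd\H{o}s, Gimbel and Kratsch~\cite{EGK91}]\label{thm:EGK}
An oriented graph of dichromatic number $k$ has $\Omega(k^2\log^2 k)$ arcs.
\end{theorem}

We prove Theorem~\ref{thm:main}, with $a_1=1/4$ and $a_2=92$, without assuming any of these four results. (The separate results of~\cite{AHKR} on particular surfaces and on complexity are not considered here.)
The Erd\H{o}s--Moser argument is short, and it is routine to do without the theorems of Ringel--Youngs and Kostochka--Stiebitz.
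Our contribution is to replace Theorem~\ref{thm:EGK} by the inequality
\[
\dic(D)!\leq e^{2\sqrt{n+m}},
\]
valid for every oriented graph $D$ with $n$ vertices and $m$ arcs (Theorem~\ref{thm:factorial}).
To prove it, we delete a maximum acyclic set and apply induction. One inequality (Lemma~\ref{lem:exchange}) handles the induction step for dense and sparse oriented graphs alike, so there are no cases, no sorting of vertices by degree and no error terms.

\medskip

The exchange behind Lemma~\ref{lem:exchange} is not new. It goes back to Erd\H{o}s and Szemer\'edi~\cite{ES72}, and Ben-Eliezer, Krivelevich and Sudakov~\cite[Section~3.1]{BKS12} adapted it to show that an oriented graph with $n$ vertices and at most $\varepsilon n^2$ arcs has an acyclic set of size $\Omega\big(\frac{\log n}{\varepsilon\log(1/\varepsilon)}\big)$.
Letzter and Sudakov~\cite{LS20} applied a variant of this bound repeatedly, deleting one set at a time.
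What we add is to average the exchange over a random subset, in place of a pigeonhole argument, and to choose the probability so that the resulting inequalities simply add up.
We have not been able to consult the original proof of Theorem~\ref{thm:EGK}, which may well use related ideas.

\section{Preliminaries}

The four statements of this section are known. We include their proofs to keep the paper self-contained.

\subsection{Tournaments on surfaces}

The first two statements give the lower bound in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:complete}
If a surface $\Sigma$ has Euler characteristic $c\leq -n^2$, then $K_n$ is embeddable on $\Sigma$.
\end{proposition}

\begin{proof}
View $\Sigma$ as a sphere with $h$ handles and $r\leq 2$ cross-caps. Then $2h=2-r-c\geq n^2$, so $h\geq\binom n2$.
Place the vertices on a sphere. For each edge $uv$, attach a handle with one foot next to $u$ and the other next to $v$, and draw $uv$ along it. Add the remaining handles and the cross-caps away from the drawing.
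\end{proof}

\begin{proposition}[Erd\H{o}s and Moser~\cite{EM64}]\label{prop:random}
Let $n$ and $t$ be positive integers with $n^2\leq 2^t$. Then some orientation of $K_n$ has dichromatic number at least $n/t$.
\end{proposition}

\begin{proof}
Orient the edges independently and uniformly at random. An acyclic set can be ordered so that all its arcs go forward. Hence the expected number of acyclic sets of size $t+1$ is less than $n^{t+1}2^{-t(t+1)/2}\leq 1$. So in some orientation, every acyclic set has size at most $t$.
\end{proof}

\subsection{Out-degrees and acyclic sets}

The next two statements serve for the upper bound. We denote by $N^+[v]$ the set formed by a vertex $v$ and its out-neighbours.

\begin{proposition}\label{prop:degree}
Let $v$ be a vertex of an oriented graph $D$. If $\dic(D-v)<\dic(D)=k$, then $v$ has out-degree at least $k-1$.
\end{proposition}

\begin{proof}
Otherwise, a $(k-1)$-dicolouring of $D-v$ extends to $D$: give $v$ a colour that appears on none of its out-neighbours.
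\end{proof}

\begin{lemma}[Stearns~\cite{St59}]\label{lem:stearns}
If every acyclic set of an oriented graph $D$ has size at most $t$, then $D$ has at most $2^t-1$ vertices.
\end{lemma}

\begin{proof}
We use induction on the integer $t$, the case $t=0$ being clear. If $D$ has $n\geq 1$ vertices, then it has at most $\binom n2$ arcs, so some vertex $v$ has out-degree at most $(n-1)/2$.
Thus $D-N^+[v]$ has at least $(n-1)/2$ vertices, and each of its acyclic sets stays acyclic when $v$ is added. Hence $(n-1)/2\leq 2^{t-1}-1$, that is, $n\leq 2^t-1$.
\end{proof}

\section{Dichromatic number of surfaces}

\subsection{A bound in terms of vertices and arcs}

The following lemma provides the induction step of Theorem~\ref{thm:factorial}.

\begin{lemma}\label{lem:exchange}
Let $D$ be an oriented graph with $n\geq 1$ vertices, and let $A$ be an acyclic set of maximum size. Set $a=|A|$, and let $b$ be the number of arcs of $D$ whose head is in $A$. Then, for every $q\in(0,1)$,
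\[
n\,q^{(a+b)/n}\leq (1+q)^a .
\]
\end{lemma}

\begin{proof}
For each vertex $v$ of $D$, set $A_v=N^+[v]\cap A$. Note that $\sum_v|A_v|=a+b$.

For $S\subseteq A$, let $U(S)$ be the set of vertices $v$ of $D$ with $A_v\subseteq S$.
Then $U(S)$ is disjoint from $A\setminus S$, and no arc goes from $U(S)$ to $A\setminus S$.
So if $B\subseteq U(S)$ is acyclic, then $B\cup(A\setminus S)$ is acyclic too, and the maximality of $A$ gives $|B|\leq|S|$.
By Lemma~\ref{lem:stearns}, $|U(S)|\leq 2^{|S|}$.

Now put each vertex of $A$ in $S$ independently with probability $q$. A vertex $v$ lies in $U(S)$ with probability $q^{|A_v|}$. Therefore, by the inequality of arithmetic and geometric means,
\[
n\,q^{(a+b)/n}\leq \sum_{v} q^{|A_v|}=\mathbb{E}\,|U(S)|\leq \mathbb{E}\,2^{|S|}=(1+q)^a. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:factorial}
Let $D$ be an oriented graph with $n$ vertices, $m$ arcs and dichromatic number $k$. Then $k!\leq e^{2\sqrt{n+m}}$.
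\end{theorem}

\begin{proof}
We show by induction on $n$ that, for every $s>0$,
\begin{equation}\label{eq:induction}
\ln (k!)\leq \frac{n+m}{s}+\sum_{j=1}^{n}e^{-j/s}.
\end{equation}
The sum is at most $\int_0^\infty e^{-x/s}\,dx=s$, so the theorem follows on taking $s=\sqrt{n+m}$.

If $n=0$, then $k=0$, and both \eqref{eq:induction} and the theorem are trivial.
Otherwise, take $A$, $a$ and $b$ as in Lemma~\ref{lem:exchange}, and apply that lemma with $q=e^{-n/s}$. It gives $n\,e^{-(a+b)/s}\leq(1+q)^a\leq e^{aq}$, and so
\begin{equation}\label{eq:step}
\ln k\leq \ln n\leq \frac{a+b}{s}+a\,e^{-n/s}\leq \frac{a+b}{s}+\sum_{j=n-a+1}^{n}e^{-j/s}.
\end{equation}
The oriented graph $D-A$ has $n-a<n$ vertices, at most $m-b$ arcs, and dichromatic number at least $k-1$. By the induction hypothesis,
\begin{equation}\label{eq:rest}
\ln\big((k-1)!\big)\leq \frac{(n-a)+(m-b)}{s}+\sum_{j=1}^{n-a}e^{-j/s}.
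\end{equation}
Adding \eqref{eq:step} and \eqref{eq:rest} gives \eqref{eq:induction}.
\end{proof}

\subsection{General bounds for surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $g=-c$, so that $g\geq 2$.

We begin with the lower bound. Propositions~\ref{prop:complete} and~\ref{prop:random} apply with $n=\lfloor\sqrt g\rfloor$ and $t=\lceil\log g\rceil$, and give
\[
\dic(\Sigma)\geq\frac{\lfloor\sqrt g\rfloor}{\lceil\log g\rceil}\geq\frac{\sqrt g}{4\log g}.
\]

\medskip

For the upper bound, let $D$ be an oriented graph embeddable on $\Sigma$, and set $k=\dic(D)$. We claim that
\begin{equation}\label{eq:klogk}
k\log k\leq 23\sqrt g.
\end{equation}
This is clear when $k\leq 4$, so assume that $k\geq 5$.
After deleting vertices if necessary, we may assume that $\dic(D-v)<k$ for every vertex $v$. Let $D$ have $n$ vertices and $m$ arcs.
Proposition~\ref{prop:degree} and Theorem~\ref{thm:euler} yield
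\begin{equation}\label{eq:euler}
4n\leq (k-1)n\leq m\leq 3n+3g .
\end{equation}
Hence $n\leq 3g$ and $n+m\leq 15g$.
Since $k^k\leq\prod_{i=1}^k i(k+1-i)=(k!)^2$, Theorem~\ref{thm:factorial} gives $k\ln k\leq 4\sqrt{15g}$. This proves \eqref{eq:klogk}, because $4\sqrt{15}/\ln 2<23$.

If $k\geq g^{1/4}$, then $k\log g\leq 4k\log k\leq 92\sqrt g$ by \eqref{eq:klogk}.
If $k<g^{1/4}$, then $k\log g=4k\log (g^{1/4})\leq 4\sqrt g$.
Either way, $k\leq 92\sqrt g/\log g$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:factorial} also gives an explicit form of Theorem~\ref{thm:EGK}. By Proposition~\ref{prop:degree}, an oriented graph of dichromatic number $k\geq 2$ contains one with the same dichromatic number and with $n\leq m$. Thus $k\ln k\leq 4\sqrt{2m}$, and there are at least $(k\ln k)^2/32$ arcs.

\medskip

The constant $92$ was chosen for convenience. If $\ln(1+q)$ is not replaced by $q$ in \eqref{eq:step}, then the same induction gives
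\[
k!\leq e^{(n+m)/s}\prod_{j\geq 1}\big(1+e^{-j/s}\big).
\]
The right-hand side is the classical generating function bound on the number of partitions of $n+m$ into distinct parts.
As $\int_0^\infty\ln(1+e^{-x})\,dx=\pi^2/12$, a suitable $s$ yields $\ln (k!)\leq\pi\sqrt{(n+m)/3}$.
Moreover, \eqref{eq:euler} implies $n+m\leq 3gk/(k-4)$.
It follows that one may take $a_2=2\pi/\ln 2+o(1)$ as $c\to-\infty$.
In the other direction, the argument of~\cite{AHKR} with the Ringel--Youngs Theorem gives $a_1=\sqrt 6-o(1)$.
These two values differ by a factor less than $4$.

\begin{problem}
Does $\dic(\Sigma)\log(-c)/\sqrt{-c}$ converge as the Euler characteristic $c$ of $\Sigma$ tends to $-\infty$?
\end{problem}

\end{document}
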